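\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title[Blow-up for very soft potentials]{On finite-time blow-up for the
spatially homogeneous Boltzmann equation with very soft potentials
in an electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a spatially homogeneous gas of electrons which collide with
one another, are scattered by ions at rest, and feel a uniform electric
field. The collision kernel is $|v-v_*|^\gamma b(\cos\theta)$, with any
bounded $b$. We prove that, when $\gamma>-3$ is close to $-3$, bounded
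solutions can blow up in finite time, for instance from Maxwellian data.
Given $N$, and for $\gamma$ close enough to $-3$, the field and the ion
density can be chosen of class $C^N$ across the blow-up time. One may also
keep the ion density constant and use a field in $L^{3/2}$. The field and
the ions cannot raise the maximum of the solution: all the growth comes
from the unmodified Boltzmann operator.

The proof exhibits an explicit profile which the equation reproduces with a
larger height and a smaller width. The case with neither field nor ions
is not settled here.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The equation}
The velocity distribution $f_t(v)$, $v\in\R^3$, of the electrons in a
homogeneous plasma is modelled by
\begin{equation}\label{be}
\partial_t f+E(t)\cdot\nabla_v f=Q(f,f)+\rho(t)Lf .
\end{equation}
Here $E(t)\in\R^3$ is the acceleration due to the field, and $\rho(t)\ge0$
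is the density of the ions, which are infinitely heavy and at rest.
Collisions between electrons give the Boltzmann operator
\[
Q(f,f)(v)=\int_{\R^3}\!dv_*\int_{\mathbb S^2}\!d\sigma\,|v-v_*|^\gamma
b(\cos\theta)\big[f(v')f(v'_*)-f(v)f(v_*)\big],
\]
where $v'$ and $v'_*$ equal $\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, and
$\theta$ is the angle between $v-v_*$ and $\sigma$. Collisions with the
ions give the Lorentz operator
\[
Lf(v)=|v|^\gamma\int_{\mathbb S^2}b\Big(\frac{v}{|v|}\cdot\sigma\Big)
\big[f(|v|\sigma)-f(v)\big]d\sigma .
\]
The field translates $f$, and $L$ averages $f$ on spheres. So if $Q$ is
removed from \eqref{be}, every $L^p$ norm is nonincreasing, whatever $\rho$
and $E$ are.

\subsection{Assumptions}
Throughout the paper,
\begin{itemize}
\item[\bf(A1)] $\gamma=-3+\e$, with $0<\e\le1/10$;
\item[\bf(A2)] $b:[-1,1]\to[0,\infty)$ is measurable, bounded, and not
a.e.\ zero.
\end{itemize}
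A repulsive potential $1/r^s$ gives $\gamma=1-4/s$. These assumptions thus
cover potentials slightly steeper than Coulomb's, with any Grad cutoff.
In the main results we also require that
\begin{itemize}
\item[\bf(A3)] $f_0\ge0$ is continuous, $f_0(0)>0$, and $(1+|v|)^6f_0$ is
bounded.
\end{itemize}

\subsection{The question, earlier work and difficulties}
Can a bounded solution of a spatially homogeneous Boltzmann equation become
unbounded in finite time? Consider first the free equation, $\rho=E=0$.
For hard potentials with cutoff, $L^\infty$ bounds go back to Carleman
\cite{carleman} and Arkeryd \cite{arkeryd}. For very soft potentials,
Villani \cite{villani} built global weak solutions. Guillen--Silvestre
\cite{gs} ruled out blow-up for the Landau equation by proving that the
Fisher information decreases, and Imbert--Silvestre--Villani \cite{isv}
extended this monotonicity to a large class of Boltzmann kernels. It gives
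a bound in $L^3$. With cutoff, this controls the collision frequency when
$\gamma>-2$. For $\gamma$ near $-3$, the question is open as far as we know.

In the homogeneous examples of blow-up that we know of, the collision
operator is changed. The loss term is removed in \cite{aci}, the particles
are bosons in \cite{ev}, and the reaction term of the Landau operator is
enlarged in \cite{chen}. The singularities found in \cite{bedrossian,jiang}
concern inhomogeneous gases with very hard potentials.

We answer the question for the driven equation \eqref{be}: blow-up does
occur. This appears to be the first example in which the classical
three-dimensional operator $Q$, with a power-law kernel, makes a homogeneous
solution blow up, and the other terms only translate and average. We do not
settle the free equation. Our result does show that a proof of global
boundedness for it, near $\gamma=-3$, cannot be stable under the addition of
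such terms.

The mechanism resembles evaporative cooling \cite{hess}. We alternately
remove the fast electrons, through the runaway effect described by Dreicer
\cite{dreicer}, and let the slow ones collide. The radial diffusion which
describes the first phase is classical in plasma physics, see for instance
Langdon \cite{langdon}. Building a singularity from successive steps at
decreasing scales, possibly with a force, is an idea from fluid mechanics,
see Tao \cite{tao} and C\'ordoba--Mart\'inez-Zoroa \cite{cm}.

The main difficulty is that the gain obtained in one step must not degenerate
as $\e\to0$, although the collision frequency is of order $1/\e$. We
therefore never use that frequency in the collision phase. As in Tanaka
\cite{tanaka}, we freeze one argument of $Q$ and see the other as driven by
a jump process. We then argue by comparison, as in \cite{gpv,silvestre16}.

\subsection{Notation}
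We write $B_r=\{|v|\le r\}$, $\jv=1+|v|$, $w_p=\jv^{-p}$ and $w=w_{1/2}$.
The space $X=L^1\cap L^\infty(\R^3)$ has the norm
$\|f\|_X=\|f\|_1+\|f\|_\infty$. The symbol $\Ex$ denotes the average over
all orthonormal pairs $(e,e')$ of $\R^3$. We set
\[
Jg(v)=\int_0^\infty r^{\e-1}\,\Ex[g(v+re)]\,dr
=\frac1{4\pi}\int_{\R^3}|z|^\gamma g(v+z)\,dz .
\]
Unless we say otherwise, the constants $C,C_1,C_2,\dots$ depend only on $b$.
In particular, \emph{they do not depend on $\e$}. Inequalities between
functions hold almost everywhere.

\subsection{Bounded solutions}
By \emph{controls} on $[0,T)$ we mean measurable, locally bounded functions
$\rho\ge0$ and $E$. We write $I(t)=\int_0^t|E(s)|ds$.

\begin{defin}
A solution on $[0,T)$ is a nonnegative function
$f\in L^\infty_{loc}([0,T),X)\cap C([0,T),L^1)$ which satisfies \eqref{be}
in the sense of distributions.
\end{defin}

Since $\gamma>-3$, both $Q(f,f)$ and $Lf$ are integrable when $f\in X$.
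Solutions are unique and exist locally in time, see Lemma \ref{cauchy}.
If $f$ is a solution and $m,l>0$, then
\begin{equation}\label{scal}
\frac1m f\Big(\frac{t}{ml^\e},lv\Big)\quad\text{is a solution with controls}
\quad\frac{\rho(t/ml^\e)}{ml^3},\quad\frac{E(t/ml^\e)}{ml^{1+\e}} .
\end{equation}

\subsection{A flat-topped profile}
Let $\mu=1-\e$ and $k=1+3/\mu$, and let $Z$ have the density
$x^{k-1}e^{-x}/\Gamma(k)$ on $(0,\infty)$. We define
\begin{equation}\label{phi}
\Phi(v)=\mathbb P\big(Z\le|v|^{-\mu}\big),\qquad
\Phi_\tau(v)=\Phi(\tau^{1/\mu}v)\quad(\tau>0).
\end{equation}
The function $\Phi$ is radial, decreasing and smooth, and $1-\Phi$ vanishes
to infinite order at the origin. It also makes sense for $\e=0$. Uniformly
in $\e\in[0,1/10]$,
\begin{equation}\label{phib}
|\nabla^j\Phi(v)|\le C\jv^{-3-\mu-j}\quad(0\le j\le4),\qquad
1-\Phi(v)\le5|v|^\mu .
\end{equation}

\subsection{The main results}
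In the first result, the ions and the field are switched off smoothly at
the time of the singularity.

\begin{theo}\label{smooth}
Assume {\bf(A2)}, and let $N\ge0$ be an integer. There is $\gamma_N>-3$ with
the following property. Let $\gamma\in(-3,\gamma_N]$ and let $f_0$ satisfy
{\bf(A3)}. Then there are $T<\infty$ and controls $\rho,E\in C^N([0,\infty))$,
smooth on $[0,T)$ and zero on $[T,\infty)$, such that the solution of
\eqref{be} exists on $[0,T)$, has constant mass and bounded energy, and
satisfies
\begin{equation}\label{rate}
\liminf_{t\uparrow T}\,(T-t)\,\|f_t\|_\infty>0 .
\end{equation}
\end{theo}

In the second result, only the field depends on time.

\begin{theo}\label{const}
Assume {\bf(A2)}. Let $\gamma\in(-3,\gamma_0]$, with $\gamma_0$ as in Theorem
\ref{smooth}, and let $f_0$ satisfy {\bf(A3)}. For every large enough
constant $\rho$, there are $T<\infty$ and a piecewise constant field $E$ on
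$[0,T)$, of fixed direction, with
\[
E\in L^q(0,T)\quad\text{for all}\quad1\le q<\frac{|\gamma|}{|\gamma|-1},
\]
such that the solution exists on $[0,T)$, has constant mass and bounded
energy, and satisfies \eqref{rate}.
\end{theo}

The range of $q$ contains $3/2$. By \eqref{scal} with $l=1$, Theorem
\ref{const} also applies to any fixed $\rho>0$ and to all small multiples of
$f_0$. In both theorems the controls depend on $f_0$. We have not tried to
make $\gamma_N$ explicit.

Section \ref{prel} collects the tools, and Section \ref{formal} explains the
construction informally. One step of it is carried out in Section \ref{step},
and the theorems are deduced in Section \ref{appl}. The lemmas of Section
\ref{prel} are proved in the appendix.

\section{Preliminaries}\label{prel}

We first write $Q$ as a jump operator plus a reaction term. This is the
cancellation lemma of \cite{advw}, in the form used in \cite{silvestre16}.

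\begin{lem}\label{split}
There is a nonzero measure $\beta$ on $(0,\pi/4]$, depending only on $b$,
with $0\le\beta(d\alpha)\le C\alpha\,d\alpha$ and total mass $|\beta|$, such
that $Q(f,f)$ is the diagonal of the bilinear operator $Q=Q^+-Q^-$ given by
$Q^-(g,h)=|\beta|\,h\,Jg$ and
\[
Q^+(g,h)(v)=\int\beta(d\alpha)\int_0^\infty r^{\e-1}\,
\Ex\big[g(v+r\cos\alpha\,e')\,h(v+r\sin\alpha\,e)\big]dr .
\]
Moreover $Q(g,h)=G_gh+\kappa\,h\,Jg$, where $0\le\kappa\le C\e$ and
\begin{align}
G_gh(v)&=\int\beta(d\alpha)\int_0^\infty r^{\e-1}\,
\Ex\big[g(v+r\cos\alpha\,e')\big(h(v+r\sin\alpha\,e)-h(v)\big)\big]dr
\label{G1}\\
&=\frac1{4\pi}\int_{\R^3}K_g(v,z)\big[h(v+z)-h(v)\big]|z|^\gamma dz,
\label{G2}\\
K_g(v,z)&=\int\frac{\beta(d\alpha)}{(\sin\alpha)^\e}\,
\Ex\Big[g\big(v+|z|\cot\alpha\,e'\big)\,\Big|\,e=\frac z{|z|}\Big].\notag
\end{align}
\end{lem}

The point of the next estimates is that (ii) is uniform in $\e$.

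\begin{lem}\label{weights}
Let $2\e\le p\le1/2$ and $0<q\le1/2$. For all $v$ and all $r\ge0$,
\begin{equation}\label{sph}
\Ex\big[w_q(v+re)^2\big]^{1/2}\le C(\jv+r)^{-q}.
\end{equation}
Suppose that $|g|\le w_p$ and $|h|\le w_q$.

(i) We have $|Jg|\le C\e^{-1}\jv^{\e-p}$ and $|Q^\pm(g,h)|\le C\e^{-1}w_q$.

(ii) If $h$ is Lipschitz with $|\nabla h|\le w_{q+1}$, then
$|Q(g,h)|\le Cp^{-1}\jv^{\e-p}w_q$.
\end{lem}

\begin{lem}\label{comp}
Let $\rho,E$ be bounded controls on $[0,d]$, and let
$h\in C([0,d],L^1_{loc})$ be bounded. Suppose that
$S=\partial_th+E\cdot\nabla h-\rho Lh$ is locally integrable, that
$h_0\le0$, and that $S\le\Lambda\|(h_t)_+\|_\infty$ on $\{h>0\}$ for some
constant $\Lambda$. Then $h\le0$.
\end{lem}

If $g\ge0$, then $Q(g,h)\le C\|Jg\|_\infty\|h_+\|_\infty$ on $\{h>0\}$.
Hence, when $Jg$ is bounded, bounded sub- and supersolutions of
$\partial_t+E\cdot\nabla-\rho L-Q(g,\cdot)$ can be compared. We will also use
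that $L$ vanishes on radial functions. In particular, if $\phi$ is bounded,
Lipschitz and nonincreasing on $[0,\infty)$, then
\begin{equation}\label{cone}
\phi\big((|v|-I(t))_+\big)\quad\text{is a supersolution of}\quad
\partial_t+E\cdot\nabla-\rho L .
\end{equation}

\begin{lem}\label{cauchy}
Let $0\le f_0\in X$, and consider any controls.

(i) The equation without $Q$ has a unique solution.

(ii) Equation \eqref{be} has at most one solution. There is
$c=c(b,\gamma)>0$ such that it exists, with $\|f_t\|_X\le2\|f_0\|_X$, for
$t\le c/\|f_0\|_X$. Mass is conserved, and
\[
\Big(\int|v|^2f_t\Big)^{1/2}\le\Big(\int|v|^2f_0\Big)^{1/2}
+\|f_0\|_1^{1/2}I(t).
\]

(iii) Let $\bar W\ge0$ be such that $J\bar W$ is bounded. The truncated
equation
\begin{equation}\label{trunc}
\partial_tf+E\cdot\nabla f=Q(\tilde f,f)+\rho Lf,\qquad
\tilde f=\min(f_+,\bar W),
\end{equation}
has a nonnegative solution as long as the controls are defined.
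\end{lem}

A solution of \eqref{trunc} which stays below $\bar W$ is of course the
solution of \eqref{be}. The last two lemmas describe how $\Phi$ responds to
collisions and to the field.

\begin{lem}\label{gain}
There are $c_0,r_*,\e_1\in(0,1)$, depending only on $b$, such that
$Q(\Phi,\Phi)\ge3c_0$ on $B_{r_*}$ for all $\e\le\e_1$.
\end{lem}

\begin{lem}\label{diff}
There are an integer $n\ge3$ and a number $R_1$, depending only on $b$, with
the following property. Let $R\ge R_1$ and $\tau_*\in[1,R]$. There are
$\lambda,t_*>0$ with $1+\lambda t_*\le R^n$ such that, for all
$\tau_0\in[1/R,R]$ and $a\in(0,1/4]$, the solution of
\begin{equation}\label{lin}
\partial_th+\lambda\,\partial_{v_3}h=Lh
\end{equation}
starting from $\Phi_{\tau_0}$ satisfies
$|h_{t_*}-\Phi_{\tau_0+\tau_*}|\le CR^{na-1}w_a$.
\end{lem}

\section{A formal argument}\label{formal}

This section is only a guide, and nothing in it is used later.

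Switch on a weak field and ignore $Q$. The ions keep $f$ nearly radial, and
after a change of time
\[
\partial_\tau f=\cD f,\qquad\cD f=\operatorname{div}\big(|v|^{|\gamma|}\nabla f\big).
\]
Slow electrons are scattered so often that they hardly move, while fast ones
escape. The family $\Phi_\tau$ is a self-similar solution, up to a constant
factor in time. Any localized datum which is continuous at the origin becomes
close to $f(0)\Phi(v/l)$, with $l$ small. So the field makes the distribution
narrower, and keeps its height.

Now switch the field off. Since $Q(\Phi,\Phi)(0)>0$, a short time $\delta$
suffices for the height of $\Phi$ to rise from $1$ to some $m>1$. A new pulse
of the field then yields $m\Phi(v/l)$.

By \eqref{scal}, the next step is the same, but it is faster by the factor
$ml^\e$. If $m-1$ and $l$ stay bounded below as $\e\to0$, then $ml^\e>1$ for
small $\e$, and infinitely many steps take a finite time.

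Two errors have to be controlled. First, the field does not act on the
electrons closest to the origin, so it cannot erase an error located there.
The many small jumps in $Q$ do erase it. Second, the electrons removed at
earlier steps still collide with the remaining ones. We will bound their
density by a small multiple of $w_a$, with $a$ small but larger than $\e$.

\section{One step of the cascade}\label{step}

For $a\in[2\e,1/4]$ and $\eta>0$, we set
\[
W=w+a\,w_a,\qquad
\cS(\eta,a)=\{f\in X:\ f\ge0,\ |f-\Phi|\le\eta W\}.
\]
The constants $C$ do not depend on $a$ either. We begin with the phase
without field. The last step of its proof is a decay of oscillation in the
spirit of \cite{silvestre06,km}.

\begin{prop}\label{rest}
Let $\delta>0$ be small enough, depending only on $b$, and let
$\eta=\delta^{3/2}$. There are $s,\e_0\in(0,1)$, depending only on $b$ and
$\delta$, with the following property. Let $\e\le\e_0$, $a\in[2\e,1/4]$ and
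$f_0\in\cS(\eta,a)$. Let $E=0$ and let $\rho$ be bounded on $[0,\delta]$.
Then the solution exists on $[0,\delta]$, and there is
$m\in[1+c_0\delta,2]$ such that
\[
|f_\delta-m|\le C\delta^2\ \text{ on }B_s,\qquad
f_\delta\le Cw+(1+C\eta\delta)\,\eta a\,w_a\ \text{ on }\R^3.
\]
\end{prop}

\begin{proof}
We take $\e_0\le\e_1$. Since $2\e\le a$, Lemma \ref{weights}(ii) gives the
following bounds. If $|g|\le W$, $|h|\le w$ and $|\nabla h|\le w_{3/2}$, then
\begin{equation}\label{b1}
|Q(g,h)|\le Cw .
\end{equation}
Furthermore,
\begin{equation}\label{b2}
|Q(g,w_a)|\le Cw\ \text{ if }|g|\le w,\qquad
|Q(g,w_a)|\le Cw_a\ \text{ if }|g|\le aw_a .
\end{equation}

\emph{Step 1: the solution stays close to $\Phi$.}
Choose $C_1$ such that $\Phi+w\le C_1w$. Let $f$ solve \eqref{trunc} with
$\bar W=C_1w+2\eta aw_a$. We can split $\tilde f$ into a part bounded by
$C_1w$ and a part bounded by $2\eta aw_a$. By \eqref{b1} and \eqref{b2},
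\begin{equation}\label{b3}
|Q(\tilde f,w)|+|Q(\tilde f,\Phi)|\le C_2w,\qquad
|Q(\tilde f,w_a)|\le C_2(w+\eta w_a).
\end{equation}
The difference $g=f-\Phi$ solves
$\partial_tg=\rho Lg+Q(\tilde f,g)+Q(\tilde f,\Phi)$. Consider the radial
function
\[
\bar g=(\eta+3C_2t)\,w+(1+2C_2\eta t)\,\eta a\,w_a .
\]
For $\delta$ small and $t\le\delta$, both parentheses are at most $1$ and $2$
respectively. Then \eqref{b3} gives
\[
Q(\tilde f,\bar g)+|Q(\tilde f,\Phi)|\le3C_2w+2C_2\eta^2a\,w_a
=\partial_t\bar g .
\]
By comparison, $|g|\le\bar g$ on $[0,\delta]$. In particular $f\le\bar W$,
so that $f$ solves \eqref{be}. We have proved the last bound of the
statement, and also that
\begin{equation}\label{close}
|f_t-\Phi|\le C\delta W\qquad(t\le\delta).
\end{equation}

\emph{Step 2: the height increases.}
By \eqref{b1}, $|Q(\Phi,\Phi)|\le C_3w$. Let $0\le\chi\le1$ be smooth and
radial, equal to $1$ on $B_{r_*/2}$ and supported in $B_{r_*}$. The function
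$\psi=3c_0\chi-C_3(1-\chi)w$ is radial, and $\psi\le Q(\Phi,\Phi)$ by Lemma
\ref{gain}. Then $u=\Phi+t\psi-f$ satisfies
\begin{align*}
\partial_tu-\rho Lu-Q(f,u)
&=\psi-Q(\Phi,\Phi)-Q(f-\Phi,\Phi)-tQ(f,\psi)\\
&\le C\delta w,
\end{align*}
by \eqref{b1} and \eqref{close}. Since $Q(f,W)\le2C_2W$ by \eqref{b3},
comparison yields
\[
u\le(\eta+C\delta t)e^{2C_2t}W\le C\eta W .
\]
Using \eqref{phib}, choose $r_0\le r_*/2$, depending only on $b$ and $\delta$,
such that $\Phi\ge1-\delta^2$ on $B_{r_0}$. For $\delta$ small, we conclude
that
\begin{equation}\label{up}
|f_t-1|\le C\delta\quad(t\le\delta),\qquad
f_\delta\ge1+2c_0\delta\qquad\text{on }B_{r_0}.
\end{equation}

\emph{Step 3: the solution flattens near the origin.}
Set $r_1=\delta r_0/4$, and let $s_1\in(0,r_1/4)$, to be fixed below. In
\eqref{G2}, we write $G_f=G^{s}+G^{m}+G^{l}$, according to whether
\[
|z|\le2s_1,\qquad2s_1<|z|\le r_1,\qquad\text{or}\qquad|z|>r_1 .
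\]
Let $v\in B_{s_1}$. A jump longer than $r_1$ requires $r>r_1$ in \eqref{G1}.
By \eqref{sph} and $f\le CW$, these jumps have a total rate at most
\[
C\int_{r_1}^\infty r^{\e-1}\big[(1+r)^{-1/2}+a(1+r)^{-a}\big]dr
\le C\log(1/r_1).
\]
Also $\kappa Jf\le C$ by Lemma \ref{weights}(i). Hence
\[
|G^{l}f|+\kappa fJf\le C\log(1/r_1).
\]

Next, let $K_1=\int(\sin\alpha)^{-\e}\beta(d\alpha)\in[|\beta|,C]$. If
$|z|\le r_1$ and $\alpha\ge\delta$, then $v+|z|\cot\alpha\,e'\in B_{r_0}$. The
angles $\alpha<\delta$ contribute at most $C\delta$ to $K_f$ and to $K_1$.
So \eqref{up} gives
\[
|K_f(v,z)-K_1|\le C\delta,\qquad|f(v+z)-f(v)|\le C\delta .
\]
Define
\[
j(z)=\frac{K_1}{4\pi}|z|^\gamma\mathbf 1_{\{2s_1<|z|\le r_1\}},\qquad
A=\int j,\qquad\bar f(t)=\frac1A\int jf_t .
\]
The total variation of $j$ is at most $C/s_1$, so that
$\|j(\cdot-v)-j\|_1\le C$. Therefore
\[
\big|G^{m}f(v)-A\big(\bar f-f(v)\big)\big|\le CA\delta^2+C .
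\]
Now $A\ge|\beta|s_1^\e\log(r_1/2s_1)$. We fix $s_1$ so small that
\[
|\beta|\log(r_1/2s_1)\ge2\delta^{-2}\log(1/r_1),
\]
and then $\e_0$ so small that $s_1^{\e_0}\ge1/2$. This gives
$A\delta^2\ge\log(1/r_1)\ge1$.

Let $y$ solve $y'=A(\bar f-y)$ with $y(0)=1$. By \eqref{up},
$|y-1|\le C\delta$. The two functions $h=\pm(f-y)$ are bounded by some $C_4$
on $\R^3$, and the estimates above show that
\[
\partial_th-\rho Lh-G^{s}h+Ah\le C_5A\delta^2\qquad\text{on }B_{s_1}.
\]
Let $\zeta(v)=\min(1,|v|/s_1)$. Since $K_f\le C$, we have
$G^{s}\zeta\le Cs_1^{-1}\int_0^{2s_1}r^\e dr\le C$. Thus, for $C_6$ large,
\[
\bar h=C_4\big(\zeta+e^{-At}\big)+C_6\delta^2
\quad\text{satisfies}\quad
\partial_t\bar h-\rho L\bar h-G^{s}\bar h+A\bar h\ge C_5A\delta^2 .
\]
We have $h\le\bar h$ at $t=0$, and at all times outside $B_{s_1}$. The
operator $G^{s}$ has a nonnegative kernel and a bounded total rate, so Lemma
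\ref{comp} applies to $h-\bar h$. It gives $h\le\bar h$.

Take $m=y(\delta)$ and $s=\delta^2s_1$. As $e^{-A\delta}\le e^{-1/\delta}$,
we obtain $|f_\delta-m|\le C\delta^2$ on $B_s$. Together with \eqref{up}, this
shows that $1+c_0\delta\le m\le2$ for $\delta$ small.
\end{proof}

We turn to the pulse. Here $e_3$ is the third vector of the canonical basis.

\begin{prop}\label{pulse}
Let $s,\xi,\bar l\in(0,1)$ and $M\ge1$. There are $l_->0$ and $R_0$, depending
only on these numbers and on $b$, with the following property. For all $\e$,
all $a\in[2\e,1/4]$ and all $R\ge R_0$, there are $l\in[l_-,\bar l]$ and
$\lambda,t_*,d_*>0$ such that the following holds. Suppose that $f_0\in X$,
$m\in[0,M]$ and $D\in[0,1]$ satisfy
\[
0\le f_0\le Mw+Dw_a\ \text{ on }\R^3,\qquad|f_0-m|\le\xi\ \text{ on }B_s,
\]
and that the controls are bounded on $[0,d]$, with
\begin{equation}\label{adm}
d\le d_*,\qquad E=\lambda\rho\,e_3,\qquad\int_0^d\rho(t)\,dt=t_* .
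\end{equation}
Then the solution exists on $[0,d]$, and
\begin{equation}\label{out}
|f_d(lv)-m\Phi(v)|\le C\xi\,w(v)
+\big(D+CMR^{-1/8}\big)R^{(n+1)a}\,w_a(v).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{phib}, there is $\tau_1\ge1$, depending only on $s$, such that
$\Phi_{\tau_1}\le1/4$ outside $B_s$. We set
\[
\tau_0=\frac1R,\qquad\tau_*=\frac{M\tau_1}{\xi\bar l},\qquad
l=(\tau_1+\tau_*)^{-1/\mu}.
\]
Then $l_-:=(2\tau_*)^{-10/9}\le l\le\bar l$. We take
$R_0=\max(R_1,\tau_*,1/l_-,1600)$, and $\lambda,t_*$ as in Lemma \ref{diff}.

\emph{Step 1: the initial datum.}
We claim that, with $D'=D+CMR^{-1/8}$,
\begin{equation}\label{init}
|f_0-m\Phi_{\tau_1}|\le2\xi\,\Phi_{\tau_0}
+2M(\Phi_{\tau_0}-\Phi_{\tau_1})+D'w_a .
\end{equation}
By \eqref{phib}, $1-\Phi_{\tau_0}\le5\jv/R$, which is at most $1/4$ on
$B_{\sqrt R}$. There are three regions.
\begin{itemize}
\item On $B_s$, the left side is at most
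$\xi+M(\Phi_{\tau_0}-\Phi_{\tau_1})+10M/R$, while $\Phi_{\tau_0}\ge1/2$ and
$w_a\ge1/2$.
\item For $s<|v|\le\sqrt R$, it is at most $M+Dw_a$, while
$\Phi_{\tau_0}-\Phi_{\tau_1}\ge1/2$.
\item For $|v|>\sqrt R$, it is at most $CMw+Dw_a$, while
$w\le R^{-1/8}w_a$.
\end{itemize}
This proves \eqref{init}.

\emph{Step 2: the equation without $Q$.}
Let $h$, $h^0$ and $h^1$ solve it with the data $f_0$, $\Phi_{\tau_0}$ and
$\Phi_{\tau_1}$. In the time $\int_0^t\rho$, this equation is \eqref{lin}. Let
$\omega=(1+(|v|-I(t))_+)^{-a}$. It is a supersolution by \eqref{cone}. Since
$1+I(d)=1+\lambda t_*\le R^n$,
\begin{equation}\label{om}
w_a\le\omega\le R^{na}w_a\qquad\text{on }[0,d].
\end{equation}
By \eqref{init} and comparison,
\[
|h-mh^1|\le2\xi h^0+2M(h^0-h^1)+D'\omega .
\]
At time $d$, Lemma \ref{diff} allows us to replace $h^i$ by
$\Phi_{\tau_i+\tau_*}$, at the cost of $CMR^{na-1}w_a$. We have
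$\Phi_{\tau_1+\tau_*}=\Phi(\cdot/l)$. For $\tau\in[\tau_*,\tau_1+\tau_*]$, the
number $\tau^{1/\mu}l$ lies in $[1/4,1]$, so that \eqref{phib} gives
\[
\Phi_\tau+\tau_*|\partial_\tau\Phi_\tau|\le Cw(\cdot/l).
\]
As $M\tau_1/\tau_*\le\xi$, we arrive at
\begin{equation}\label{linout}
|h_d-m\Phi(\cdot/l)|\le C\xi\,w(\cdot/l)+\big(D+CMR^{-1/8}\big)R^{na}w_a .
\end{equation}

\emph{Step 3: collisions are negligible during a short pulse.}
In this step, $C'$ may depend on $b,\e,M$ and $R$. Let $f$ solve \eqref{trunc}
with $\bar W=2(M+1)R^{na}w_a$. By Lemma \ref{weights}(i) and \eqref{om},
$Q(\tilde f,\omega)\le C'\omega$. Since $f_0\le(M+1)w_a$, comparison gives
$f\le(M+1)e^{C't}\omega$. For $d_*$ small, $f$ thus stays below $\bar W$ and
solves \eqref{be}.

Then $|Q(f,f)|\le C'\omega$, whence $|f-h|\le C't\,\omega$. Reducing $d_*$, we
get $|f_d-h_d|\le R^{na-1}w_a$. We add this to \eqref{linout}, and obtain
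\eqref{out} because $w_a(lv)\le l^{-a}w_a(v)\le R^aw_a(v)$.
\end{proof}

The two phases fit together as follows.

\begin{prop}\label{cycle}
Let $\bar l\in(0,1/2]$. There are $\delta,\eta,a\in(0,1/4]$, with
$(n+1)a\le1/16$, and $c_1>0$, $\e_*\in(0,a/2]$, such that the following holds
for each $\e\le\e_*$. There are $l\in(0,\bar l]$ and $\lambda,t_*,d_*>0$ with
this property. Let $f_0\in\cS(\eta,a)$. Take bounded controls with $E=0$ on
$[0,\delta]$, which satisfy \eqref{adm} on the following interval
$[\delta,\delta+d]$. Then the solution exists on $[0,\delta+d]$, and for some
$m\in[1,2]$,
\[
m^{-1}f_{\delta+d}(l\,\cdot)\in\cS(\eta,a),\qquad ml^\e\ge1+c_1 .
\]
\end{prop}

\begin{proof}
Let $\eta=\delta^{3/2}$. We apply Proposition \ref{rest}, and then Proposition
\ref{pulse} with $\xi=C\delta^2$, $M=C\ge2$ and $D=(1+C\eta\delta)\eta a$.
This gives $m\in[1+c_0\delta,2]$ and
\begin{equation}\label{both}
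\Big|\frac{f_{\delta+d}(l\,\cdot)}m-\Phi\Big|\le C_7\delta^2w
+\frac{(1+C_7\eta\delta)\eta a+C_7R^{-1/8}}{1+c_0\delta}\,R^{(n+1)a}w_a .
\end{equation}
The parameters are chosen in the following order.

First, we fix $\delta$ so small that Proposition \ref{rest} applies, and that
$\xi<1$, $C_7\delta^2\le\eta$ and $C_7\eta\le c_0/8$. This determines $s$,
$\e_0$, $l_-$ and $R_0$.

Second, we set
\[
a=\frac{c_0\delta}{4(n+1)\log R},
\]
and fix $R\ge R_0$ so large that $C_7R^{-1/8}\le c_0\delta\eta a/8$. This is
possible because $R^{-1/8}\log R\to0$. Note that $(n+1)a\le1/16$. The
coefficient of $w_a$ in \eqref{both} is now at most
\[
\frac{(1+c_0\delta/4)\,e^{c_0\delta/4}}{1+c_0\delta}\,\eta a\le\eta a ,
\]
so the right side of \eqref{both} is at most $\eta W$.

Finally, we set $c_1=c_0\delta/2$, and choose $\e_*\le\min(\e_0,a/2,1/10)$
such that $(1+c_0\delta)\,l_-^{\e_*}\ge1+c_1$.
\end{proof}

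\section{Applications}\label{appl}

We now iterate Proposition \ref{cycle}.

\begin{proof}[Proof of Theorem \ref{smooth}]
We use Proposition \ref{cycle} with $\bar l=2^{-N-2}$, and we set
$\gamma_N=-3+\e_*$. Let $\e\le\e_*$, and write $\cS=\cS(\eta,a)$.

\emph{Step 1: entering $\cS$.}
Let $m_0=f_0(0)$. We apply Proposition \ref{pulse} with $m=m_0$, $D=0$,
$\bar l=1/2$ and $M$ large. We choose $\xi$ such that $C\xi\le m_0\eta$ in
\eqref{out}, and then $s$ by continuity of $f_0$. Since $(n+1)a\le1/16$, we can
take $R$ so large that $CMR^{(n+1)a-1/8}\le m_0\eta a$. We use a smooth pulse,
compactly supported in an interval $(0,t_0)$. For some $l_0\le1/2$, we obtain
$m_0^{-1}f_{t_0}(l_0\,\cdot)\in\cS$.

\emph{Step 2: the iteration.}
Let $l,\lambda,t_*,d_*$ be as in Proposition \ref{cycle}. Fix a nonnegative
$\varphi\in C_c^\infty((\delta,\delta+d_*))$ with integral $t_*$. Suppose that
the solution is built up to a time $t_j$, and that
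\begin{equation}\label{ind}
m_j^{-1}f_{t_j}(l_j\,\cdot)\in\cS,\qquad l_j=l_0l^j .
\end{equation}
Set $\nu_j=m_jl_j^\e$ and $t_{j+1}=t_j+(\delta+d_*)/\nu_j$. On $[t_j,t_{j+1}]$,
take
\[
\rho(t)=m_jl_j^3\,\varphi\big(\nu_j(t-t_j)\big),\qquad
E(t)=\lambda m_jl_j^{1+\e}\,\varphi\big(\nu_j(t-t_j)\big)\,e_3 .
\]
By \eqref{scal} and Proposition \ref{cycle}, the solution extends to $t_{j+1}$,
and \eqref{ind} holds at rank $j+1$, with
\[
m_{j+1}\le2m_j,\qquad\nu_{j+1}\ge(1+c_1)\nu_j .
\]
Therefore $T=\lim t_j$ is finite, and $m_j\ge\nu_j\to\infty$.

\emph{Step 3: conclusion.}
On $[t_j,t_{j+1}]$, the derivatives of $\rho$ and $E$ of order at most $N$ are
bounded by a constant multiple of
\[
m_jl_j(1+\nu_j)^N\le(1+m_0)^{N+1}\big(2^{N+1}l\big)^j\le(1+m_0)^{N+1}2^{-j}.
\]
Extended by zero after $T$, the controls are thus of class $C^N$. Mass and
energy are bounded by Lemma \ref{cauchy}.

By \eqref{ind}, $\|f_{t_j}\|_\infty\ge m_j(1-2\eta)\to\infty$. Lemma
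\ref{cauchy}(ii), applied from any time $t<T$, then forces
$T-t\ge c/\|f_t\|_X$. Since the mass is constant, \eqref{rate} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
We repeat the previous proof with $N=0$, using rectangular pulses. For $\rho$
large, the first pulse is short enough to satisfy \eqref{adm}. At rank $j$, the
ion density in the rescaled variables is $\rho_j=\rho/(m_jl_j^3)$. It increases
with $j$, because $2l^3<1$. So for $\rho$ large, $d_j=t_*/\rho_j\le d_*$ for
all $j$.

We apply Proposition \ref{cycle} with the constant density $\rho_j$, no field on
$[0,\delta]$, and the field $\lambda\rho_je_3$ on $[\delta,\delta+d_j]$. As
before, $T<\infty$ and $m_j\to\infty$. In the original variables, this pulse has
amplitude $\lambda\rho\,l_j^{1-|\gamma|}$ and duration
$t_*l_j^{|\gamma|}/\rho$. Hence $\int_{t_0}^T|E|^qdt$ is a constant multiple of
\[
\sum_{j\ge0}l_j^{\,|\gamma|-q(|\gamma|-1)},
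\]
which converges for $q<|\gamma|/(|\gamma|-1)$. In particular $I(T)<\infty$, so
the energy is bounded. We obtain \eqref{rate} as above.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{split}]
The change $\sigma\to-\sigma$ exchanges $v'$ and $v'_*$. We may thus replace $b$
by $\hat b(x)=(b(x)+b(-x))\mathbf 1_{\{x\ge0\}}$ in $Q(f,f)$. Let $r=|v-v_*|$
and $\alpha=\theta/2$. The vectors $v'-v$ and $v'_*-v$ are orthogonal, with
lengths $r\sin\alpha$ and $r\cos\alpha$. By rotation invariance, for given $r$
and $\alpha$, their directions form a uniformly distributed orthonormal pair.
This gives the formulas for $Q^\pm$, with
\[
\beta(d\alpha)=16\pi^2\,\hat b(\cos2\alpha)\sin(2\alpha)\,d\alpha .
\]
Next,
\[
\int_0^\infty r^{\e-1}\Ex[g(v+r\cos\alpha\,e')]dr=(\cos\alpha)^{-\e}Jg(v),
\]
which yields \eqref{G1} with $\kappa=\int((\cos\alpha)^{-\e}-1)\beta(d\alpha)$.
Formula \eqref{G2} is the substitution $z=r\sin\alpha\,e$.
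\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
By Newton's theorem, $\Ex|v+re|^{-1}=1/\max(|v|,r)$. Hence
$\Ex[w_1(v+re)]\le3/(\jv+r)$, and \eqref{sph} follows from Jensen's inequality,
since $2q\le1$. Consequently,
\[
|Jg|\le C\int_0^\infty\frac{r^{\e-1}dr}{(\jv+r)^p}
\le C\Big(\frac1\e+\frac1{p-\e}\Big)\jv^{\e-p}.
\]
By the Cauchy--Schwarz inequality, \eqref{sph} and $\cos\alpha\ge1/2$, the
expectations in $Q^+$ and in \eqref{G1} are at most $C(\jv+r)^{-p}w_q(v)$. This
proves (i).

For (ii), the term $\kappa hJg$ is handled by (i) and $\kappa\le C\e$. In
\eqref{G1}, the region $r>\jv/2$ contributes at most
$C(p-\e)^{-1}\jv^{\e-p}w_q$, and $p-\e\ge p/2$. For $r\le\jv/2$, the
expectation is at most $Crw_p(v)w_{q+1}(v)$. This region contributes at most
$C\jv^{\e-p}w_q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
Let $u=h-\Lambda\int_0^t\|(h_s)_+\|_\infty ds$. On $\{u>0\}$, we have
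$\partial_tu+E\cdot\nabla u\le\rho Lu$. Since $Lu$ and $S$ are locally
integrable, the chain rule applies along the curves $v+\int_0^tE$. As
$\mathbf 1_{\{u>0\}}Lu\le L(u_+)$, we get
\[
\partial_tu_++E\cdot\nabla u_+\le\rho L(u_+).
\]
We test this against $\chi(|v|+I(t))$, where $\chi\ge0$ is Lipschitz,
nonincreasing and compactly supported. The integral of $L(u_+)$ against a radial
function is zero, and the transport term has the right sign. So
$\int u_+\chi(|v|+I(t))dv$ is nonincreasing, and therefore zero. Thus
\[
\|(h_t)_+\|_\infty\le\Lambda\int_0^t\|(h_s)_+\|_\infty ds,
\]
and we conclude by Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cauchy}]
Consider $\partial_th+E\cdot\nabla h=\rho Lh+S$, with $h_0\in X$ and
$S\in L^\infty_{loc}([0,T),X)$. If $|v|^\gamma$ is replaced by
$\min(|v|^\gamma,K)$, there is a solution, and it satisfies
\begin{equation}\label{duh}
\|h_t\|_X\le\|h_0\|_X+\int_0^t\|S_s\|_X\,ds .
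\end{equation}
Since $|v|^\gamma$ is locally integrable, a weak-$*$ limit as $K\to\infty$
solves the equation. It satisfies \eqref{duh}, and it is continuous in $L^1$
because the right side is integrable. It is unique by Lemma \ref{comp}. This
proves (i).

We have $\|Jg\|_\infty\le C\e^{-1}\|g\|_X$, and
\[
\|Q^\pm(g,h)\|_X\le C\,\|J|g|\|_\infty\|h\|_X .
\]
Indeed, the $L^\infty$ bound follows from Lemma \ref{split}, and the $L^1$ bound
from $\int Q^+=\int Q^-$. By \eqref{duh}, Picard's iteration gives local
existence for the equation with $Q(f_+,f)$ in place of $Q(f,f)$, with the time
and the bound stated in (ii). Its solution is nonnegative by comparison.
Uniqueness follows from the same estimates. The same argument applies to
\eqref{trunc}. There $\|Q(\tilde f,f)\|_X\le C\|J\bar W\|_\infty\|f\|_X$, so the
solution is global.

Mass is conserved because $Q(f,f)$ and $Lf$ have integral zero. For the energy,
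we test against $\phi=\min(|v|^2,K)$. The operator $L$ does not contribute, and
$\phi(v')\le\phi(v)+\phi(v_*)$. Since $Jf$ is bounded locally in time,
Gronwall's lemma shows that a finite energy stays locally bounded. Letting
$K\to\infty$, we find $\frac d{dt}\int|v|^2f=2E\cdot\int vf$, which gives the
stated bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gain}]
By Lemma \ref{split}, $Q(\Phi,\Phi)(v)$ equals
\[
\int\beta(d\alpha)\int_0^\infty r^{\e-1}\Ex\big[\Phi(v+r\cos\alpha\,e')
\Phi(v+r\sin\alpha\,e)-\Phi(v+re')\Phi(v)\big]dr .
\]
For $|v|\le1$, the bracket is at most $C\min(r,r^{-3})$ in absolute value. This
expression is therefore continuous in $(\e,v)\in[0,1/10]\times B_1$. It suffices
to show that it is positive at $\e=0$, $v=0$.

There it equals $\int\Theta(\alpha)\beta(d\alpha)$, where, for $Z,Z'$
independent with density $x^3e^{-x}/6$,
\[
\Theta(\alpha)=\int_0^\infty\Big[\mathbb P\big(rZ\cos\alpha\le1,\ rZ'\sin\alpha\le1\big)
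-\mathbb P(rZ\le1)\Big]\frac{dr}r .
\]
By Fubini's theorem, $\Theta(\alpha)$ is the mean of
$-\log\cos\alpha-\log_+(Z'\tan\alpha/Z)$. Thus
\[
\Theta(\alpha)=\int_0^{\tan\alpha}\Big[\frac{y^2}{1+y^2}
-\mathbb P\Big(\frac Z{Z'}<y\Big)\Big]\frac{dy}y .
\]
The ratio $Z/(Z+Z')$ has the Beta$(4,4)$ law, so that
\[
\mathbb P\Big(\frac Z{Z'}<y\Big)=\frac{35y^4+21y^5+7y^6+y^7}{(1+y)^7}.
\]
The last bracket is then equal to
\[
\frac{y^2(1+7y-14y^2+14y^3-7y^4-y^5)}{(1+y^2)(1+y)^7}
=\frac{y^2(1-y)(1+8y-6y^2+8y^3+y^4)}{(1+y^2)(1+y)^7},
\]
which is positive on $(0,1)$. Since $\tan\alpha\le1$, we have $\Theta>0$ on
$(0,\pi/4]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diff}]
On radial functions, and in the variable $y=|v|^{-\mu}$, the operator
$\cD=\operatorname{div}(|v|^{3-\e}\nabla\,\cdot)$ reads
$\mu^2y\partial_y^2-3\mu\partial_y$. Since $\Phi_\tau=\mathbb P(Z\le y/\tau)$
and $k-1=3/\mu$, we find
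\begin{equation}\label{ss}
\mu^2\partial_\tau\Phi_\tau=\cD\Phi_\tau .
\end{equation}

\emph{Step 1: an approximate solution.}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For
$\tau\in[1/R,2R]$, set $F=\Phi_\tau\,\chi(|v|/R^3)$. By \eqref{phib},
\begin{equation}\label{tail}
\Phi_\tau+|v||\nabla\Phi_\tau|\le CR^{10/3}|v|^{-3}.
\end{equation}
With \eqref{ss}, this gives
\[
|F-\Phi_\tau|+|\mu^2\partial_\tau F-\cD F|\le CR^{10/3-6}\le CR^{-2}.
\]
On a function which is a spherical harmonic of degree $i$ on each sphere, $L$
acts as multiplication by $-b_i|v|^\gamma$. Here
$b_i=2\pi\int_{-1}^1(1-P_i)\,b$, where $P_i$ is the Legendre polynomial, and
$b_1,b_2>0$. Define
\[
F_1=-b_1^{-1}|v|^{3-\e}\partial_{v_3}F,\qquad\text{so that}\qquad
LF_1=\partial_{v_3}F .
\]
Writing $F_1=v_3\phi(|v|)$, we see that
\[
\partial_{v_3}F_1=-\frac{\cD F}{3b_1}+H,\qquad
H=\Big(v_3^2-\frac{|v|^2}3\Big)\frac{\phi'(|v|)}{|v|}.
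\]
The function $H$ is of degree $2$, so $F_2=-b_2^{-1}|v|^{3-\e}H$ satisfies
$LF_2=H$. By \eqref{phib}, there is an absolute integer $n_0\ge0$ such that
$F_1$, $F_2$, $\partial_\tau F_1$, $\partial_\tau F_2$ and $\partial_{v_3}F_2$
are bounded by $CR^{n_0}$. We set
\[
\lambda=R^{-n_0-2},\qquad\tau=\tau_0+\frac{\mu^2\lambda^2}{3b_1}\,t,\qquad
t_*=\frac{3b_1\tau_*}{\mu^2\lambda^2},\qquad n=n_0+4 .
\]
Then $1+2\lambda t_*\le R^n$ for $R$ large. The function
$h^{app}=F+\lambda F_1+\lambda^2F_2$ satisfies
\begin{align*}
(\partial_t+\lambda\partial_{v_3}-L)h^{app}
&=\frac{\lambda^2}{3b_1}\big(\mu^2\partial_\tau F-\cD F\big)
+\lambda\partial_tF_1+\lambda^2\partial_tF_2+\lambda^3\partial_{v_3}F_2 .
\end{align*}
The right side is bounded by $C\lambda^2R^{-2}$, and $t_*\le CR\lambda^{-2}$.
Also $|h^{app}-\Phi_\tau|\le CR^{-2}$. By comparison,
\[
\|h_{t_*}-\Phi_{\tau_0+\tau_*}\|_\infty\le C/R .
\]

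\emph{Step 2: the weight.}
For $|v|\le R^n$, we have $1\le2R^{na}w_a$, and the result follows from Step 1.
For $|v|>R^n$, we have $|v|\ge2\lambda t_*$. By \eqref{cone}, both $h_{t_*}(v)$
and $\Phi_{\tau_0+\tau_*}(v)$ then lie between $0$ and $\Phi_{\tau_0}(v/2)$. By
\eqref{tail}, this is at most $CR^{10/3}|v|^{-3}\le CR^{-1}w_a(v)$.
\end{proof}

\end{document}
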